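\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rico}{\mathring{\Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\newtheorem{maintheorem}{Theorem}
\renewcommand*{\themaintheorem}{\Alph{maintheorem}}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\title[A sphere theorem for sums of eigenvalues]{A differentiable sphere theorem\\ for sums of eigenvalues of the curvature operator}
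\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Curvature operator, Ricci flow, Bochner technique, Calabi curvature operator}

\begin{document}

\begin{abstract}
A closed Riemannian manifold of dimension $n\geq5$ is shown to be diffeomorphic to a spherical space form if the sum of the lowest $\frac{2(n-1)}{3}$ eigenvalues of its curvature operator exceeds $3|\Rico|$ at every point. No upper curvature bound is assumed, and the sectional and isotropic curvatures may be negative. The number $\frac{2(n-1)}3$ is optimal for Hamilton's ODE. The case of weak inequality is classified as well.

The method also solves a problem of El-Hasan, Li, Nienhaus, Petersen, Stanfield and Wink on the Calabi curvature operator of K\"ahler--Einstein metrics.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent Lower bounds for sums of eigenvalues of a curvature operator are natural hypotheses in the Bochner technique. For a self-adjoint operator $R$ with eigenvalues $\lambda_1\leq\lambda_2\leq\ldots$ and a real number $k\geq1$, write
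\[
\Sigma_k(R):=\lambda_1+\ldots+\lambda_{\lfloor k\rfloor}+(k-\lfloor k\rfloor)\lambda_{\lfloor k\rfloor+1}.
\]
One calls $R$ \emph{$k$-positive} if $\Sigma_k(R)>0$ and \emph{$k$-nonnegative} if $\Sigma_k(R)\geq0$.

Petersen--Wink \cite{PW} proved that a closed orientable $n$-manifold with $\lceil\frac n2\rceil$-positive curvature operator is a real homology sphere, and Wink \cite{Wink} recently relaxed the hypothesis. In the K\"ahler setting, Broder--Nienhaus--Petersen--Stanfield--Wink \cite{BNPSW} showed that an $\frac n2$-positive Calabi curvature operator forces the rational cohomology of $\mathbf P^n$. Both \cite{PW} and \cite{BNPSW} ask whether such conditions determine the manifold itself.

In the Riemannian case the answer is yes for $k\leq2$, by the Ricci flow and the theorem of B\"ohm--Wilking \cite{BW}. They also observed that the flow does not preserve $3$-positivity for $n\geq5$. For $k$ growing with $n$, the manifold has been identified only under a differential equation for the metric. In particular, closed Einstein manifolds with $k$-nonnegative curvature operator are locally symmetric for $k=\lfloor\frac{n-1}2\rfloor$ by \cite{PW}, and for $k=\frac{2(n-1)}3$ by Li--Petersen \cite{LP}.

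We show that the Ricci flow can be used throughout this range once the eigenvalue sum dominates the trace-free Ricci tensor $\Rico$. Here the unit sphere has the identity as its curvature operator, and $|\Rico|^2=\sum_{i,j}\Rico_{ij}^2$.

\begin{maintheorem}\label{A}
Let $(M,g)$ be a closed connected Riemannian manifold of dimension $n\geq5$ whose curvature operator $R$ satisfies
\begin{equation}\label{hyp}
\Sigma_{\frac{2(n-1)}3}(R)>3\,|\Rico|
\end{equation}
at every point. Then the normalized Ricci flow starting at $g$ converges to a metric of constant positive curvature. In particular, $M$ is diffeomorphic to a spherical space form.
\end{maintheorem}

For $n\geq6$ we have $\lceil\frac n2\rceil\leq\frac{2(n-1)}3$, so the theorem applies whenever
\[
\lambda_1+\ldots+\lambda_{\lceil n/2\rceil}>3\,|\Rico|.
\]
This is the condition of Petersen--Wink with an error term whose coefficient does not depend on the dimension.

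Theorem~\ref{A} is not covered by the convergence theorems of \cite{BW,BS,B1}, since \eqref{hyp} allows negative isotropic curvature. Nor is it a pinching theorem in the sense of Huisken \cite{Hu}, or of the high-dimensional results of B\"ohm--Wilking reported in \cite{Wi}, since it does not bound the Weyl tensor in terms of the low eigenvalues. Indeed, \eqref{hyp} persists when any nonnegative Einstein curvature operator is added to $R$. If $\frac{2(n-1)}3$ is replaced by a larger number, then Hamilton's ODE no longer takes the condition to constant curvature. See Remark~\ref{sharp} for these examples.

Allowing equality in \eqref{hyp} adds only symmetric spaces.

\begin{maintheorem}\label{B}
Let $(M,g)$ be a closed connected Riemannian manifold of dimension $n\geq5$ with $\Sigma_{\frac{2(n-1)}3}(R)\geq3|\Rico|$ at every point. Then one of the following holds:
\begin{itemize}
\item[(i)] The normalized Ricci flow converges to a metric of constant positive curvature.
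\item[(ii)] The metric is Einstein and locally symmetric.
\end{itemize}
\end{maintheorem}

For Einstein metrics, Theorem~\ref{B} is the theorem of Li--Petersen, and our argument gives a second proof of it.

\begin{remark*}
We do not know whether the topological conclusion of Theorem~\ref{A} holds without the term $3|\Rico|$. Thus the question in \cite{PW} is answered here only under this pointwise bound, and Theorem~\ref{A} does not contain the theorem of B\"ohm--Wilking. We do not treat the biholomorphism question of \cite{BNPSW}.
\end{remark*}

The proof has two parts. We first show that Hamilton's ODE \emph{does} preserve $\frac{2(n-1)}3$-nonnegativity among Einstein curvature operators. This rests on a sharp commutator inequality in $\mathfrak{so}(n)$. We then add to this cone a cone of Huisken type and show that the sum is still invariant. The cross terms are curvature terms of Lichnerowicz Laplacians, and this is where the Bochner technique enters. Cones whose elements are an Einstein tensor plus a pinched tensor were used by Brendle \cite{B2} for a different curvature condition.

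\vspace{2mm}
Hamilton's ODE also gives information about the Calabi curvature operator $\cC$. Let $\Ric_L(R,\overline R)$ be the curvature term in the Bochner formula for the curvature tensor $R$ of a K\"ahler--Einstein metric. The authors of \cite{ELNPSW} pose the problem of proving that $\cC\geq0$ implies $\Ric_L(R,\overline R)\geq0$. They also ask for the largest $k(n)$ such that $k(n)$-nonnegativity of $\cC$ suffices. We solve the problem and determine $k(n)$ up to a constant factor.

\begin{maintheorem}\label{C}
Let $R$ be an algebraic K\"ahler--Einstein curvature tensor on $\C^n$. Then $\Ric_L(R,\overline R)\geq0$ in each of the following cases:
\begin{itemize}
\item[(i)] $R$ has nonnegative bisectional curvature, for example if $\cC\geq0$.
\item[(ii)] $n\geq21$ and $\cC$ is $\frac{n+1}{22}$-nonnegative.
\end{itemize}
For $n\geq3$ and $\frac n2<k\leq\binom{n+1}2$, there is such a tensor with $k$-positive $\cC$ and $\Ric_L(R,\overline R)<0$.
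\end{maintheorem}

Consequently, a closed K\"ahler--Einstein manifold that satisfies (ii) everywhere is locally symmetric. For (i), this consequence is the theorem of Mok--Zhong \cite{MZ}.

\section{Preliminaries and conventions}

In Sections 2--4 we assume $n\geq5$ and set
\[
k:=\frac{2(n-1)}3,\qquad c:=\frac{(n-2)^2}{n(n-1)}.
\]

\subsection{Tensors and norms}
We identify $\Lambda^2\R^n$ with $\mathfrak{so}(n)$ and declare the $e_i\wedge e_j$, $i<j$, orthonormal. Self-adjoint operators on $\R^n$ and on $\mathfrak{so}(n)$ carry the inner product $\ip AB=\tr(AB)$. The identity of $\mathfrak{so}(n)$ is denoted by $I$.

For a self-adjoint operator $p$ on $\R^n$, put $\widehat p\,(x\wedge y)=px\wedge y+x\wedge py$. An algebraic curvature operator decomposes orthogonally as
\[
R=uI+\widehat p+W,\qquad \Ric=(n-1)u\,g+(n-2)p,
\]
where $p$ is trace-free and $W$ is a Weyl tensor. We write $u(R)$, $p(R)$, $W(R)$ for the components. Note that $|\widehat p\,|^2=(n-2)|p|^2$ and $\Rico=(n-2)p$. We also set
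\[
(\Phi_Rh)_{ij}=\sum_{l,m}R_{iljm}h_{lm},\qquad R_{iljm}=\ip{R(e_i\wedge e_l)}{e_j\wedge e_m}.
\]
Then $\Phi_R$ is self-adjoint on symmetric tensors and $\Phi_Rg=\Ric$.

\subsection{Hamilton's ODE}
For self-adjoint operators $A,B,C$ on $\mathfrak{so}(n)$ and an orthonormal basis $\{\omega_\alpha\}$, let
\[
T(A,B,C)=\ip{A\#B}{C}=\frac12\sum_{\alpha,\beta}\ip{[A\omega_\alpha,B\omega_\beta]}{C[\omega_\alpha,\omega_\beta]}.
\]
This trilinear form is symmetric, and it is nonnegative if $A,B,C\geq0$. Put $Q(A,B)=\frac12(AB+BA)+A\#B$ and $Q(A)=Q(A,A)$. Then $\ip{Q(A,B)}C$ is symmetric in $A,B,C$ as well.

In an evolving orthonormal frame, the curvature of a Ricci flow satisfies $\partial_\tau R=\Delta R+2Q(R)$, see \cite{Ha}. Hamilton's ODE is $R'=Q(R)$. If $R$ is a curvature operator, then so is $Q(R)$, and by \cite[Sections 1 and 2]{BW}
\begin{equation}\label{basic}
Q(R,I)=R+R\#I=\tfrac12\widehat{\Ric},\qquad \Ric(Q(R))=\Phi_R(\Ric).
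\end{equation}
In particular $I\#I=(n-2)I$. The second identity can be polarized. It shows that $Q(S,W)$ is a Weyl tensor if $S$ is Einstein and $W$ is Weyl, and that $Q(S)$ is Einstein.

\begin{lemma}\label{components}
If $R=uI+\widehat p+W$, then
\begin{align*}
u(Q(R))&=(n-1)u^2+c|p|^2,\\
\ip{p(Q(R))}{p}&=(n-2)u|p|^2-2\tr p^3+\ip{\Phi_Wp}p,\\
\ip{Q(R)}{W}&=\ip{Q(W)}W+\tfrac{n-2}2\ip{\Phi_Wp}p.
\end{align*}
If $S$ is Einstein with $\Ric(S)=sg$, then $Q(S,I)=sI$ and $2Q(S,\widehat p\,)=(sp+\Phi_Sp)^{\wedge}$.
\end{lemma}

\begin{proof}
The first two formulae follow from \eqref{basic}, $\Phi_Ip=-p$ and $\Phi_{\widehat p}\,p=|p|^2g-2p^2$. For Einstein $S$, polarization gives the Ricci tensor of $2Q(S,\widehat p\,)$. Its Weyl part vanishes because $\ip{Q(S,\widehat p\,)}{W'}=\ip{Q(S,W')}{\widehat p\,}=0$ for every Weyl tensor $W'$. In the third formula, the terms containing $I$ and the term $\ip{Q(\widehat p,W)}W$ vanish. Finally, $\ip{Q(\widehat p\,)}W=\ip{Q(W,\widehat p\,)}{\widehat p\,}$ is given by the case $S=W$.
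\end{proof}

We will use the following convergence criterion.

\begin{thm}[{\cite[Theorem 5.1]{BW}}]\label{pinching}
Let $\cK_\theta$, $\theta\in[0,\infty)$, be a continuous family of closed convex $O(n)$-invariant cones of curvature operators with nonempty interior. Suppose that
\begin{itemize}
\item[(a)] every nonzero $R\in\cK_\theta$ has positive scalar curvature,
\item[(b)] for $\theta>0$ and nonzero $R\in\cK_\theta$, $Q(R)$ lies in the interior of the tangent cone of $\cK_\theta$ at $R$,
\item[(c)] $\cK_\theta$ converges to the ray through $I$ as $\theta\to\infty$.
\end{itemize}
If the curvature operator of a closed manifold lies in the interior of $\cK_0$ at every point, then the normalized Ricci flow converges to a metric of constant positive curvature.
\end{thm}

\subsection{Sums of eigenvalues}\label{sums}
Given a self-adjoint operator $S$, let $t=\lambda_{\lceil k\rceil}$ and write
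\begin{equation}\label{split}
S=tI+A-B,\qquad A,B\geq0,\quad AB=0.
\end{equation}
Then $\Sigma_k(S)=kt-\tr B$. Hence, if $S$ is $k$-nonnegative, then $t\geq0$ and $\tr B\leq kt$. Moreover,
\[
\Sigma_k(S)=\min\{\ip S\Pi:\ 0\leq\Pi\leq I,\ \tr\Pi=k\},
\]
and the minimizers are those $\Pi$ with $A\Pi=0$ and $B\Pi=B$. It follows that $\Sigma_k$ is superadditive and that $\Sigma_k(S)\geq-\sqrt k\,|S|$.

\section{Einstein curvature operators and Hamilton's ODE}

The subject of this section is the closed convex cone
\[
\cE:=\{S:\ S\text{ is an Einstein curvature operator and }\Sigma_k(S)\geq0\}.
\]
A trace-free element of $\cE$ vanishes, so $|S|\leq C(n)\,u(S)$ on $\cE$.

We start with a commutator inequality. It is in the spirit of the inequalities of DDVV type \cite{Lu,Ge}, but it contains an additional negative term that is needed for the constant $\frac32$.

\begin{lemma}\label{commutator}
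Let $\beta_1,\ldots,\beta_m\in\mathfrak{so}(n)$ be orthonormal and let $P$ be the orthogonal projection onto their span. Set $\gamma_{ii}=1$ and
\[
\gamma_{ij}=|[\beta_i,\beta_j]|^2-\tfrac12|P[\beta_i,\beta_j]|^2\qquad(i\neq j).
\]
Then $\sum_{i,j}\gamma_{ij}x_ix_j\leq\frac32\left(\sum_ix_i\right)^2$ for all $x_1,\ldots,x_m\geq0$.
\end{lemma}

\begin{proof}
Let $x$ maximize the left side subject to $x_i\geq0$ and $\sum x_i=1$, and let $x_1$ be its largest coordinate. By Lagrange multipliers the maximum equals
\[
\sum_j\gamma_{1j}x_j\leq\frac32+x_1\Big(-\frac12+\sum_{j\in J}\big(\gamma_{1j}-\tfrac32\big)\Big),\qquad J:=\{j>1:\gamma_{1j}>\tfrac32\}.
\]
So it suffices to show that $E:=\sum_{j\in J}(\gamma_{1j}-\frac32)\leq\frac12$.

Write $\beta_1=\sum\mu_i\,e_{2i-1}\wedge e_{2i}$ with $\mu_1\geq\mu_2\geq\ldots\geq0$ and $\sum\mu_i^2=1$, where $\mu_3=0$ if $n=5$. The skew operator $\ad\beta_1$ is a sum of its kernel and of rotations of planes. Their speeds are $\mu_i\pm\mu_j$ for $i<j$ and, if $n$ is odd, also $\mu_i$. Let $U$ be the plane with speed $\mu_1+\mu_2$, and put $\sigma=(\mu_1+\mu_2)^2$ and $\sigma'=(\mu_1+\mu_3)^2$. Then $-(\ad\beta_1)^2$ equals $\sigma$ on $U$ and is at most $\sigma'$ on $U^\perp$. Furthermore,
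\begin{equation}\label{speeds}
\sigma'\leq\sigma\leq2,\qquad\sigma+\sigma'\leq3,
\end{equation}
the last inequality by $2\mu_1\mu_i\leq\frac12\mu_1^2+2\mu_i^2$.

If $\sigma\leq\frac32$, then $J$ is empty. Otherwise $\varepsilon:=\sigma-\frac32\in(0,\frac12]$ and $\sigma'\leq\frac32-\varepsilon$. Let $y_j$ be the squared length of the $U$-component of $\beta_j$. Then $\sum y_j\leq2$ and
\[
|[\beta_1,\beta_j]|^2-\tfrac32\leq\varepsilon(2y_j-1).
\]
Thus $y_j>\frac12$ for $j\in J$, and $|J|\leq3$. If $|J|=1$ or $|J|=3$, then summing gives $E\leq\varepsilon\leq\frac12$.

Suppose that $J=\{2,3\}$. With $v=y_2+y_3-1\in(0,1]$ and $\kappa=\ip{[\beta_1,\beta_2]}{\beta_3}$, we have $E\leq v-\kappa^2$. We may therefore assume that $v>\frac12$.

Rotating $\beta_2,\beta_3$ within their span changes neither $v$ nor $\kappa$. After a rotation their $U$-components are orthogonal, with squared lengths $z,z'\in[0,1]$ such that $z+z'=1+v$. Since $zz'\geq v\geq v^2$ and $\sqrt{(1-z)(1-z')}\leq\frac{1-v}2$, we find
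\[
|\kappa|\geq\sqrt{\sigma zz'}-\sqrt{\sigma'(1-z)(1-z')}\geq\sqrt{\tfrac32}\cdot\frac{3v-1}2.
\]
Hence $\kappa^2\geq\frac38(3v-1)^2\geq v-\frac12$, because $27v^2-26v+7>0$ for all $v$.
\end{proof}

\begin{proposition}\label{Einvariant}
If $S\in\cE$ and $\delta>0$, then $S+\varepsilon(Q(S)+\delta I)\in\cE$ for all small $\varepsilon>0$. In particular, $\cE$ is invariant under Hamilton's ODE.
\end{proposition}

\begin{proof}
Since $Q(S)$ is Einstein, we may assume that $\Sigma_k(S)=0$. The one-sided derivative of $\Sigma_k$ at $S$ in a direction $X$ is the minimum of $\ip X\Pi$ over the minimizers $\Pi$ of Section~\ref{sums}. We must therefore show that $\ip{Q(S)}\Pi\geq0$ for each of them.

Let $\Ric(S)=sg$ and decompose $S$ as in \eqref{split}. We have
\[
\tr B=kt,\qquad\ip S\Pi=0,\qquad S\Pi=t\Pi-B,\qquad\ip SB=kt^2-|B|^2.
\]
In particular $\ip{S^2}\Pi=|B|^2-kt^2$. By \eqref{basic} we have $S\#I=sI-S$, and so
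\begin{align*}
T(S,S,\Pi)&=2t\,T(S,I,\Pi)-t^2T(I,I,\Pi)+T(A-B,A-B,\Pi)\\
&\geq2skt-(n-2)kt^2+T(B,B,\Pi)-2T(A,B,I).
\end{align*}
Here we used $T(A,A,\Pi)\geq0$ and $T(A,B,I-\Pi)\geq0$. Substituting $A=S-tI+B$ gives
\[
T(A,B,I)=skt-(kt^2-|B|^2)-(n-2)kt^2+T(B,B,I).
\]
The terms containing $s$ cancel, and we obtain
\[
\ip{Q(S)}\Pi\geq(n-1)kt^2-\big(|B|^2+2T(B,B,I)-T(B,B,\Pi)\big).
\]

Let $x_i$ be the nonzero eigenvalues of $B$, with orthonormal eigenvectors $\beta_i$. Since $\Pi$ dominates the projection $P$ onto their span, the bracket is at most $\sum\gamma_{ij}x_ix_j$. Lemma~\ref{commutator} now yields
\[
\ip{Q(S)}\Pi\geq(n-1)kt^2-\tfrac32k^2t^2=0.\qedhere
\]
\end{proof}

\begin{remark}\label{sharp}
Let $W$ have eigenvalues $2,-1,-1$ on $\Lambda^+\R^4$ and vanish on its orthogonal complement in $\Lambda^2\R^n$. This is a Weyl tensor with $Q(W)=3W$. The Einstein operator $R=I+\mu W$, $\mu>0$, satisfies $\Sigma_l(R)=l-2\mu$ for $2\leq l\leq n-1$.

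Thus \eqref{hyp} holds for $\mu<\frac{n-1}3$. On the other hand, $R$ has a negative isotropic curvature if $\mu>1$ and a negative sectional curvature if $\mu>2$.

If $\frac{2(n-1)}3<l\leq n-1$, choose $\frac{n-1}3<\mu<\frac l2$, so that $R$ is $l$-positive. The solution of the ODE starting at $R$ is $uI+vW$, where $u'=(n-1)u^2$ and $v'=3v^2$. The function $v$ blows up while $u$ stays bounded. Hence Proposition~\ref{Einvariant} is sharp, and the solution does not approach constant curvature.
\end{remark}

On Einstein operators the ODE decouples into $s'=s^2$ and $W'=Q(W)$. The second equation is a gradient flow, and this turns invariance into a Bochner inequality.

\begin{lemma}\label{orbit}
Let $Q$ be a quadratic map on a Euclidean space such that $\ip{Q(X,Y)}Z$ is symmetric. Suppose that a solution of $s'=s^2$, $W'=Q(W)$ satisfies $|W|\leq Cs$ for some $C>0$ as long as it exists. Then $\ip{Q(W)}W\leq s|W|^2$ at time $0$.
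\end{lemma}

\begin{proof}
We may assume $W(0)\neq0$, so that $s(0)>0$. The solution exists on $[0,1/s(0))$, and $W$ does not vanish there. The function $\varphi=\ip{Q(W)}W/|W|^2$ satisfies
\[
\varphi'=3\frac{|Q(W)|^2}{|W|^2}-2\varphi^2\geq\varphi^2.
\]
If $\varphi(0)>s(0)$, then $\varphi$ blows up before time $1/s(0)$, which is impossible.
\end{proof}

\section{Main estimates and proofs of Theorems~\ref{A} and \ref{B}}

Set
\[
a:=\big(\tfrac32+\sqrt c\,\big)^2,\qquad b:=\frac8{n-1},
\]
and note that $2\leq\sqrt a\leq\frac52$. We define
\[
\cH:=\Big\{uI+\widehat p+W:\ u\geq\sqrt{a|p|^2+b|W|^2}\Big\},\qquad\cK:=\cE+\cH.
\]
Both summands satisfy a bound $|R|\leq C(n)u(R)$. Hence $\cK$ is a closed convex $O(n)$-invariant cone with the same bound, and $I$ lies in its interior.

The plan is to show that $\cK$ is invariant under the ODE. Lemmas~\ref{weyl} and \ref{ricci} estimate $Q(S,\cdot)$ for $S\in\cE$, on Weyl tensors and on trace-free Ricci tensors respectively. The first estimate has a loss and the second has a gain. In Proposition~\ref{Kinvariant} we show that the gain dominates.

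\begin{lemma}\label{weyl}
Let $W$ be a Weyl tensor.
\begin{itemize}
\item[(a)] If $S\in\cE$ has $\Ric(S)=sg$ and $t$ is as in \eqref{split}, then $\ip{Q(S,W)}W\leq\big(s+\frac{n-1}3t\big)|W|^2$.
\item[(b)] $\ip{Q(W)}W\leq\sqrt{2(n-1)}\,|W|^3$.
\end{itemize}
\end{lemma}

\begin{proof}
We follow the method of \cite{PW}. Let $S$ be any Einstein operator with $\Ric(S)=sg$, eigenvalues $\lambda_\alpha$ and orthonormal eigenvectors $\omega_\alpha$. Put $D_\alpha=\ad\omega_\alpha$ and
\[
w_\alpha:=|[D_\alpha,W]|^2=2\tr(D_\alpha WD_\alpha W)-2\tr(D_\alpha^2W^2).
\]
By the definition of $T$ and $S\#I=sI-S$,
\begin{equation}\label{weitz}
\sum_\alpha\lambda_\alpha w_\alpha=4T(S,I,W^2)-4T(S,W,W)=4s|W|^2-4\ip{Q(S,W)}W.
\end{equation}
The case $S=I$ shows that $\sum w_\alpha=4(n-1)|W|^2$ for every orthonormal basis. By \eqref{speeds}, the operator norm of $D_\alpha$ is at most $\sqrt2$, so $w_\alpha\leq8|W|^2$.

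In (a), the left side of \eqref{weitz} is therefore at least $(4(n-1)t-8\tr B)|W|^2\geq-\frac43(n-1)t|W|^2$. For (b), take $S=W$ and apply the Cauchy--Schwarz inequality with $\sum w_\alpha^2\leq32(n-1)|W|^4$.
\end{proof}

The same method would require $k\leq\frac n2$ on symmetric tensors. The Einstein condition allows a better argument.

\begin{lemma}\label{ricci}
If $S\in\cE$ has $\Ric(S)=sg$ and $t$ is as in \eqref{split}, then every trace-free symmetric $h$ satisfies
\[
\ip{\Phi_Sh}h\leq\big(s-(n-k)t\big)|h|^2.
\]
\end{lemma}

\begin{proof}
The operator $\Phi_S$ preserves trace-free tensors. Suppose that $\Phi_Sh=\mu h$ with $h\neq0$ trace-free. Choose an orthonormal basis in which $h$ is diagonal, and scale $h$ so that $h_1=1=\max|h_j|$.

Set $M_{ij}=S_{ijij}-t$ for $i\neq j$, and $M_{ii}=0$. This symmetric matrix has constant row sums $r=s-(n-1)t$, and $\sum_jM_{ij}h_j=(\mu+t)h_i$. The negative parts $M_{ij}^-\geq0$ satisfy
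\[
\sum_{i<j}M^-_{ij}\leq\tr B\leq kt=:\beta.
\]
Write $\mu+t=r+\lambda$. The claim is that $\lambda\leq\beta$, so suppose that $\lambda>\beta$.

Let $H$ be the sum of the positive $h_i$. Summing $\lambda h_i=\sum_jM_{ij}(h_j-h_i)$ over the indices with $h_i>0$ gives
\[
\lambda H=\sum_{h_i>0\geq h_j}M_{ij}(h_j-h_i)\leq2\beta,
\]
and hence $H<2$.

Put $b_i=\sum_jM^-_{ij}$. If $M_{1j}>0$, then $b_1+b_j\leq\beta$, and so $0<M_{1j}\leq r+b_j\leq r+\beta-b_1$. If such an index $j$ exists, then
\[
r+\lambda=\sum_jM_{1j}h_j\leq(r+\beta-b_1)(H-1)+b_1\leq r+\beta,
\]
a contradiction.

Otherwise $r=-b_1$ and $r+\lambda\leq b_1$, so that $\lambda\leq2b_1$. Every row then has $b_i\geq-r=b_1$, which gives $nb_1\leq2\beta$. Thus $\lambda\leq4\beta/n\leq\beta$, again a contradiction.
\end{proof}

At a nonzero boundary point $X=uI+\widehat p+W$ of $\cH$, the supporting functional normalized by $N_X(I)=1$ is unique. It is given by
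\[
N_X(Z)=u(Z)-\frac1u\big(a\ip p{p(Z)}+b\ip W{W(Z)}\big).
\]

\begin{lemma}\label{Hinvariant}
Every nonzero $X\in\partial\cH$ satisfies $N_X(Q(X))\geq0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{components} and $u^2=a|p|^2+b|W|^2$,
\begin{align*}
uN_X(Q(X))={}&(a+c)u|p|^2+2a\tr p^3+8u|W|^2-b\ip{Q(W)}W\\
&-\big(a+\tfrac{n-2}2b\big)\ip{\Phi_Wp}p.
\end{align*}
Okumura's inequality \cite{Ok} for trace-free $p$ states that $|\tr p^3|\leq\sqrt c\,|p|^3$. Since $|p|\leq u/\sqrt a$, the first two terms add up to at least $(\sqrt a-\sqrt c)^2u|p|^2=\frac94u|p|^2$.

By Lemma~\ref{weyl}(b) and $|W|\leq u/\sqrt b$, we have $b\ip{Q(W)}W\leq4u|W|^2$.

In an eigenbasis of $p$, $\ip{\Phi_Wp}p=2\sum_{i<j}W_{ijij}p_ip_j$, which is at most $\sqrt2\,|W||p|^2$ in absolute value. As $\frac{n-2}2b\leq4$, we conclude that
\[
N_X(Q(X))\geq\tfrac94|p|^2+4|W|^2-\sqrt2\Big(\sqrt a+\frac4{\sqrt a}\Big)|p||W|.
\]
The last coefficient is at most $4.1\sqrt2<6$, and $\frac94|p|^2+4|W|^2\geq6|p||W|$.
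\end{proof}

\begin{proposition}\label{Kinvariant}
Let $R\in\cK$, and let $N$ be a linear functional with $N\geq0$ on $\cK$ and $N(R)=0$. Then $N(Q(R))\geq0$.
\end{proposition}

\begin{proof}
Since $I$ is an interior point of $\cK$, we may assume $N(I)=1$. Write $R=S+X$ with $S\in\cE$ and $X\in\cH$. Then $N(S)=N(X)=0$ and
\[
Q(R)=Q(S)+2Q(S,X)+Q(X).
\]
Proposition~\ref{Einvariant} gives $N(Q(S))\geq0$, so we may assume that $X=uI+\widehat p+W\neq0$. Then $X\in\partial\cH$ and $N=N_X$, and Lemma~\ref{Hinvariant} gives $N(Q(X))\geq0$.

It remains to estimate the cross term. The key point is that $W$ is small because $N$ is also nonnegative on $\cE$. Indeed, $I+W'\in\cE$ for every Weyl tensor with $|W'|\leq\sqrt k$. Evaluating $N$ on these operators gives $b\sqrt k\,|W|\leq u$. Therefore
\[
b|W|^2\leq\frac{u^2}{bk}=\frac3{16}u^2,\qquad a|p|^2\geq\frac{13}{16}u^2.
\]
Recall that $Q(S,W)$ is a Weyl tensor. Lemmas~\ref{components}, \ref{weyl}(a) and \ref{ricci} now yield
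\begin{align*}
uN(2Q(S,X))&=2su^2-a\big(s|p|^2+\ip{\Phi_Sp}p\big)-2b\ip{Q(S,W)}W\\
&\geq t\Big(\frac{n+2}3\,a|p|^2-\frac{2(n-1)}3\,b|W|^2\Big)\\
&\geq\frac{tu^2}{48}\big(13(n+2)-6(n-1)\big)\geq0.\qedhere
\end{align*}
\end{proof}

\begin{proposition}\label{converge}
If the curvature operator of a closed manifold lies in the interior of $\cK$ at every point, then the normalized Ricci flow converges to a metric of constant positive curvature.
\end{proposition}

\begin{proof}
For $\theta\geq0$, let $L_\theta R=R+\theta u(R)I$. This is a special case of the transformations $l_{a,b}$ of \cite{BW}. We apply Theorem~\ref{pinching} to $\cK_\theta=L_\theta\cK$. Conditions (a) and (c) follow from the bound $|R|\leq C(n)u(R)$ on $\cK$.

For (b), let $\theta>0$, let $0\neq R=uI+\widehat p+W\in\cK$, and let $N\neq0$ be as in Proposition~\ref{Kinvariant}. We have to show that $N(L_\theta^{-1}Q(L_\theta R))>0$. Using $L_\theta^{-1}Z=Z-\frac\theta{1+\theta}u(Z)I$, \eqref{basic} and Lemma~\ref{components}, we compute
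\[
L_\theta^{-1}Q(L_\theta R)=Q(R)+\theta(n-2)u\,(uI+\widehat p\,)+\theta\Big(u^2-\frac{c|p|^2}{1+\theta}\Big)I.
\]
The $\cE$-summand of $R$ is Einstein with nonnegative scalar curvature, so $a|p|^2\leq u^2$. Hence $uI+\widehat p\in\cH$, and the coefficient of $I$ in the last term is positive. The claim follows from Proposition~\ref{Kinvariant} and $N(I)>0$.
\end{proof}

\begin{lemma}\label{inside}
If $\Sigma_k(R)\geq2.95\,|\Rico|$, then $R\in\cK$. If the inequality is strict, then $R$ is an interior point of $\cK$.
\end{lemma}

\begin{proof}
Let $p=p(R)$ and $X=\sqrt a\,|p|I+\widehat p\in\cH$. Then $S=R-X$ is Einstein, and
\[
\Sigma_k(S)\geq\Sigma_k(R)-k\sqrt a\,|p|-\sqrt k\,|\widehat p\,|=\Sigma_k(R)-\gamma|\Rico|,
\]
where
\[
\gamma=\frac{n-1}{n-2}+\frac23\sqrt{\frac{n-1}n}+\sqrt{\frac{2(n-1)}{3(n-2)}}\leq\frac43+\frac23+\sqrt{\frac89}<2.95.
\]
Thus $S\in\cE$. The second claim holds because the strict inequality is an open condition.
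\end{proof}

\textbf{Proof of Theorem~\ref{A}.} Combine Lemma~\ref{inside} and Proposition~\ref{converge}. \hfill\qed\vspace{2mm}

\textbf{Proof of Theorem~\ref{B}.} By Lemma~\ref{inside}, $R\in\cK$ everywhere. Suppose first that $\Sigma_k(R)>0$ at some point. There $R$ is an interior point of $\cK$, so there is a smooth function $f_0\geq0$, $f_0\not\equiv0$, with $R-f_0I\in\cK$ on $M$.

Run the Ricci flow on a short interval $[0,\delta]$. For a constant $\Lambda\geq0$, let $f$ solve $\partial_\tau f=\Delta f-\Lambda f$ with $f(0)=f_0$. Then $0<f\leq\max f_0$ for $\tau>0$, and $\widetilde R=R-fI$ satisfies
\[
\partial_\tau\widetilde R=\Delta\widetilde R+2Q(\widetilde R)+f\big(4Q(R,I)-2(n-1)fI+\Lambda I\big).
\]
If $\Lambda$ is large, the last term lies in $\cK$ on $M\times[0,\delta]$. By Proposition~\ref{Kinvariant} and Hamilton's maximum principle \cite{Ha}, $\widetilde R$ remains in $\cK$. So $R$ is an interior point of $\cK$ everywhere at time $\delta$, and Proposition~\ref{converge} gives (i).

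Otherwise $\Sigma_k(R)\equiv0$. Then $g$ is Einstein, say $\Ric=sg$, and $R\in\cE$. Proposition~\ref{Einvariant} and Lemma~\ref{orbit} show that $\ip{Q(W)}W\leq s|W|^2$ at every point. The Weyl tensor of an Einstein metric satisfies $\Delta W+2Q(W)=2sW$, and therefore
\[
\int_M|\nabla W|^2=2\int_M\big(\ip{Q(W)}W-s|W|^2\big)\leq0.
\]
This gives (ii). \hfill\qed

\section{The Calabi curvature operator and proof of Theorem~\ref{C}}

In this section $n$ is the complex dimension and components refer to a unitary basis. Up to a positive factor, the Calabi curvature operator of a K\"ahler curvature tensor $R$ is
\[
(\cC h)_{ac}=\sum_{b,d}R_{a\bar bc\bar d}\,h_{bd}
\]
on complex symmetric tensors $h$. Every Hermitian operator arises in this way from a unique $R$, and $\cC\geq0$ implies nonnegative bisectional curvature, see \cite{BNPSW}. We use the norm $|R|^2=\sum|R_{a\bar bc\bar d}|^2=\tr\cC^2$ and note that $\tr\Ric=\tr\cC$.

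For a Hermitian form $h$, put
\[
(h*g)_{a\bar bc\bar d}=h_{a\bar b}g_{c\bar d}+g_{a\bar b}h_{c\bar d}+h_{a\bar d}g_{c\bar b}+g_{a\bar d}h_{c\bar b}.
\]
This tensor has Ricci curvature $(n+2)h+(\tr h)g$. Its bisectional curvature is nonnegative if $h\geq0$. The tensor $I=\frac12g*g$ has $\cC=2$ and $\Ric=(n+1)g$. We write $W(R)$ for the Bochner tensor of $R$, that is, its component orthogonal to all $h*g$.

On K\"ahler curvature tensors, Hamilton's quadratic map is a positive multiple of
\[
Q(R)_{a\bar bc\bar d}=\sum_{p,q}\big(R_{a\bar bp\bar q}R_{q\bar pc\bar d}+R_{a\bar dp\bar q}R_{q\bar pc\bar b}-R_{a\bar pc\bar q}R_{p\bar bq\bar d}\big).
\]
Each of the three terms is the square of a matrix, so $|Q(R)|\leq3|R|^2$. Moreover, $Q(I)=(n+1)I$. If $W$ is a Bochner tensor, then $Q(I,W)=0$ and $Q(W)$ is again a Bochner tensor.

Hence, on Einstein tensors $R=\frac s{n+1}I+W$, the ODE again reads $s'=s^2$, $W'=Q(W)$. By \cite[Section 3]{ELNPSW}, $\Ric_L(R,\overline R)$ is a positive multiple of
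\[
s|R|^2-\ip{Q(R)}R=\big(s-\varphi(W)\big)|W|^2,\qquad\text{where}\quad\varphi(W):=\frac{\ip{Q(W)}W}{|W|^2},\quad\varphi(0):=0.
\]

\begin{lemma}\label{lipschitz}
The function $\varphi$ is $9$-Lipschitz on the space of Bochner tensors.
\end{lemma}

\begin{proof}
It is continuous. At $W\neq0$, write $Q(W)=\varphi W+Q^\perp$ with $Q^\perp$ orthogonal to $W$. Then $\nabla\varphi=(\varphi W+3Q^\perp)/|W|^2$, so $|\nabla\varphi|\leq3|Q(W)|/|W|^2\leq9$.
\end{proof}

\textbf{Proof of Theorem~\ref{C}.} (i) By Mok \cite{Mok}, the ODE preserves nonnegative bisectional curvature. On this cone the norm of the curvature tensor is bounded by a multiple of the scalar curvature. Lemma~\ref{orbit} therefore gives $\varphi(W)\leq s$.

(ii) Let $k=\frac{n+1}{22}\geq1$. Decomposing $\cC$ as in \eqref{split}, we write
\[
R=\tfrac t2I+A-B,
\]
where $t\geq0$, the K\"ahler curvature tensors $A$ and $B$ have nonnegative Calabi operators, and $d:=\tr\Ric(B)\leq kt$. We have $0\leq\Ric(B)\leq d\,g$ and $|B|\leq d$. Set
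\[
h=\frac{d\,g-\Ric(B)}{n+2}\geq0,\qquad\widetilde R=A+h*g.
\]
Then $\widetilde R$ has nonnegative bisectional curvature, and it is Einstein with constant
\[
\widetilde s=s-\tfrac{n+1}2t+d+\tr h\leq s-\tfrac{n+1}2t+2kt.
\]
Furthermore, $|W(R)-W(\widetilde R)|=|W(B)|\leq kt$. By part (i) and Lemma~\ref{lipschitz},
\[
\varphi(W(R))\leq\widetilde s+9kt\leq s+\big(11k-\tfrac{n+1}2\big)t=s.
\]

For the last assertion, let $R=\frac s{n+1}I+W$ be the curvature tensor of the complex quadric. It is parallel, so $\varphi(W)=s>0$. Up to scale, its Calabi operator has the simple eigenvalue $2-n$, and all other eigenvalues equal $2$. Thus it is $k$-positive for $k>\frac n2$. For $\mu>1$ close to $1$, the tensor $\frac s{n+1}I+\mu W$ still has $k$-positive Calabi operator, but $\varphi(\mu W)=\mu s>s$. \hfill\qed

\end{document}
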